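\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title[Powers with finite length cohomologies]
{A short proof of the Goto-Takayama theorem on powers of
Stanley-Reisner ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goto and Takayama showed that the powers of a Stanley-Reisner ideal have
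FLC exactly when the ideal is a generalized complete intersection. We
prove this, in the sharp form due to Terai and Trung, by examining two
monomials built from a pair of generators with a common factor. We also
give a short proof of the combinatorial characterization of these ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $S=k[X_1,\ldots,X_n]$ with $n\geq1$, and
$\mm=(X_1,\ldots,X_n)$. A graded quotient $R$ of $S$ is said to have FLC
if $H^j_{\mm}(R)$ is of finite length whenever $j<\dim R$. Goto and
Takayama \cite{GT} proved that, for a Stanley-Reisner ideal $I_\Delta$,
the rings $S/I_\Delta^m$ have FLC for all $m$, or equivalently for
infinitely many $m$, if and only if $\Delta$ is pure and the links of its
vertices are complete intersections.

After localization, the whole difficulty is to show that a square-free
monomial ideal with Cohen-Macaulay powers is a complete intersection. In
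\cite{GT} this is quoted from the theorem of Cowsik and Nori \cite{CN} and
its refinements \cite{AV,Wal}, which apply to much more general ideals and
depend on the theory of analytic spread and reductions. Terai and Trung
\cite{TT} showed that a single exponent $m\geq3$ is enough. They use
Takayama's formula for local cohomology, induction on links, the
one-dimensional case from \cite{MT}, and the structure theorem of Terai
and Yoshida \cite{TY} for locally complete intersection complexes. Lyle
and Mantero \cite{LM} gave a more elementary proof by way of polarization,
Hochster-Huneke graphs and matroids. H\`a and Minh \cite{HM} extended the
result to the modules $I^r/I^q$, using a relative form of Takayama's
formula, induction, and again \cite{TY}.

The purpose of this note is to give a direct proof which needs none of
these tools. From two minimal generators with a common factor we write
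down two monomials. If the $m$-th power is unmixed, the first monomial
singles out a minimal prime, and the second then violates the depth lemma
(Proposition~\ref{key}). The theorem of Goto and Takayama follows at once,
together with the bound $m\geq3$ (Theorem~\ref{main1}). We then derive
their combinatorial characterization from one condition on pairs of
minimal non-faces (Theorem~\ref{main2}).

Both theorems are known, and our contribution is the proofs. Some of the
ingredients have precedents. Lemma~\ref{depth} is the usual argument for
Hartshorne's connectedness theorem \cite{Ha}. The first monomial
generalizes the one used for a triangle in the proof of
\cite[Theorem~3.4]{HM}. The second is modeled on the multidegree
$(m-1,1,1)$ of \cite[Lemma~3.3]{HM}, and the maximal choice in its
construction is the familiar one by which circuit elimination is deduced
from the exchange axiom for matroids.

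For a monomial ideal $J$ we write $G(J)$ for its set of minimal monomial
generators and $\Min J$ for its set of minimal primes. We refer to
\cite{BH} for standard terminology.

\section{Powers of square-free monomial ideals}

We begin with a well-known consequence of the depth lemma.

\begin{lemma}\label{depth}
Let $A,B\subset S$ be proper ideals all of whose associated primes have
height $c$. If $S/(A\cap B)$ is Cohen-Macaulay, then every associated
prime of $S/(A+B)$ has height at most $c+1$.
\end{lemma}

\begin{proof}
Localize the exact sequence
\[
0\longrightarrow S/(A\cap B)\longrightarrow S/A\oplus S/B
\longrightarrow S/(A+B)\longrightarrow 0
\]
at a prime $\pp\supset A+B$ of height at least $c+2$. The first module
then has depth $\height\pp-c\geq2$ and the second has positive depth. So
the third has positive depth \cite[Proposition~1.2.9]{BH}.
\end{proof}

The next proposition is the heart of the proof.

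\begin{proposition}\label{key}
Let $J\subset S$ be a proper square-free monomial ideal. If $S/J^m$ is
Cohen-Macaulay for some $m\geq3$, then the elements of $G(J)$ are pairwise
coprime.
\end{proposition}

\begin{proof}
Each $P\in\Min J$ is generated by variables and satisfies $JS_P=PS_P$, so
$P^m$ is the $P$-primary component of $J^m$. Since $J^m$ is unmixed, these
primes have the same height $c$, and
\begin{equation}\label{dec}
J^m=\bigcap_{P\in\Min J}P^m.
\end{equation}
Suppose that the conclusion fails. Among the pairs of distinct
$u,v\in G(J)$ that are not coprime, choose one with $\deg u+\deg v$ least,
and with $\deg u\leq\deg v$. Put $f=\lcm(u,v)$ and $g=\gcd(u,v)$.

\smallskip
\emph{The first monomial is $u^{m-2}f$.} We claim that it is not in $J^m$.
Let $t\in G(J)$ divide $f$, with $t\neq u$. Then $t$ is not coprime to
$u$, for otherwise it would divide $v/g$, a proper divisor of $v$. Hence
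$\deg t\geq\deg v$ by the choice of the pair. Now suppose that a product
of $m$ elements of $G(J)$ divides $u^{m-2}f$. Each factor divides $f$,
being square-free, and the factors are not all equal to $u$, since
$u^2\nmid f$. So the product has degree at least
\[
(m-1)\deg u+\deg v>\deg (u^{m-2}f),
\]
which is absurd. This proves the claim.

By \eqref{dec} there is $P\in\Min J$ with $u^{m-2}f\notin P^m$. As
$u,v\in P$, it follows that exactly one variable $x$ dividing $f$ lies in
$P$, and that $x\mid g$.

\smallskip
\emph{The second monomial.} Since $g\notin J$, we can choose a monomial
$h\notin J$ of largest degree such that $g\mid h$ and $h\mid f$. Neither
$u$ nor $v$ divides $h$, so there are variables $y\mid u$ and $z\mid v$
that do not divide $h$. The variables $x,y,z$ are distinct because
$g\mid h$, and $hy,hz\in J$ by the maximality of $h$. With $Q$ running
over $\Min J$, set
\[
w=h^{m-1}yz,\qquad
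A=\bigcap_{h\in Q}Q^m,\qquad
B=\bigcap_{h\notin Q}Q^m.
\]
We have $w\notin A$, because $h\in P$ and $w\notin P^m$. We have
$w\notin B$, because $h\notin Q$ for some $Q$, and then $w\notin Q^3$.
As $A$ and $B$ are monomial ideals, $w\notin A+B$. Let $\pp$ be a minimal
prime of $(A+B):w$. It is an associated prime of $S/(A+B)$.

Every $Q$ with $h\notin Q$ contains $y$ and $z$, since $hy,hz\in J$. Thus
$y^m,z^m\in B$, and so $y,z\in\pp$. Moreover $\pp$ contains $A:w$, hence
it contains $Q^m:w$ for some $Q$ with $h\in Q$. For this $Q$ we have
$Q\subset\pp$ and $h^{m-1}yz\notin Q^m$, so $y,z\notin Q$. Therefore
\[
\height\pp\geq\height\bigl(Q+(y,z)\bigr)=c+2.
\]
Since $A\cap B=J^m$, this contradicts Lemma~\ref{depth}.
\end{proof}

Recall that a monomial ideal $J$ is a complete intersection if and only if
the elements of $G(J)$ are pairwise coprime. In that case every
$J^j/J^{j+1}$ is free over the Cohen-Macaulay ring $S/J$
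\cite[Theorem~1.1.8]{BH}, so all the rings $S/J^m$ are Cohen-Macaulay.

From now on $\Delta$ is a simplicial complex on $[n]=\{1,\ldots,n\}$
containing every singleton, $I=I_\Delta$, and $k[\Delta]=S/I$. Let
$I_i=I:X_i$ be the square-free monomial ideal obtained by setting $X_i=1$
in the generators of $I$. It is generated by the Stanley-Reisner ideal of
the link $\lk_\Delta\{i\}$ together with the variables $X_j$, $j\neq i$,
such that $j$ is not a vertex of this link. So $k[\lk_\Delta\{i\}]$ is a
complete intersection if and only if $I_i$ is one.

\begin{definition}[\cite{GT}]
The ring $k[\Delta]$ is a \emph{generalized complete intersection} (gCI)
if $\Delta$ is pure and each of the rings $k[\lk_\Delta\{i\}]$, $i\in[n]$,
is a complete intersection.
\end{definition}

The following description of FLC is standard (cf.\ \cite{CST}). We include
the proof for completeness.

\begin{lemma}\label{flc}
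For $m\geq1$, the ring $S/I^m$ has FLC if and only if $\Delta$ is pure and
$S/I_i^m$ is Cohen-Macaulay for every $i\in[n]$.
\end{lemma}

\begin{proof}
Let $c=\height I$. By graded local duality \cite[Theorem~3.6.19]{BH}, FLC
means that $\Ext^p_S(S/I^m,S)_{X_i}=0$ for all $p>c$ and all $i$. Here we
may replace $I$ by $I_i$, since $IS_{X_i}=I_iS_{X_i}$. The generators of
$I_i$ do not involve $X_i$, so $X_i$ is a non-zerodivisor on
$\Ext^p_S(S/I_i^m,S)$. Thus FLC means that $\pd S/I_i^m\leq c$ for all
$i$. As $c\leq\height I_i\leq\pd S/I_i^m$, this says that each $S/I_i^m$
is Cohen-Macaulay of codimension $c$. Finally,
$\Min I_i=\{P\in\Min I: X_i\notin P\}$, and these sets cover $\Min I$. So
when all the $S/I_i^m$ are Cohen-Macaulay, they all have codimension $c$
exactly when $\Delta$ is pure.
\end{proof}

We arrive at the main theorem. It is \cite[Theorem~2.5]{GT}, with
condition $(4)$ added as in \cite{TT}.

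\begin{theorem}\label{main1}
The following conditions on $\Delta$ are equivalent.
\begin{enumerate}
\item $k[\Delta]$ is gCI.
\item $S/I_\Delta^m$ has FLC for every $m\geq1$.
\item $S/I_\Delta^m$ has FLC for infinitely many $m$.
\item $S/I_\Delta^m$ has FLC for some $m\geq3$.
\end{enumerate}
They imply that $k[\Delta]$ is Buchsbaum.
\end{theorem}

\begin{proof}
Under $(1)$, each $I_i$ is a complete intersection, so each $S/I_i^m$ is
Cohen-Macaulay, and Lemma~\ref{flc} gives $(2)$. The implications
$(2)\Rightarrow(3)\Rightarrow(4)$ are trivial. Under $(4)$,
Lemma~\ref{flc} shows that $\Delta$ is pure and that each $S/I_i^m$ is
Cohen-Macaulay. Then each $I_i$ is a complete intersection by
Proposition~\ref{key}, which is $(1)$. The last assertion follows from
$(2)$ with $m=1$, because a Stanley-Reisner ring with FLC is Buchsbaum
\cite[Chapter~II, Theorem~8.1]{St}.
\end{proof}

\section{Combinatorial characterization}

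This section, which is not needed for Theorem~\ref{main1}, treats the
second theorem of \cite{GT}. Let $\FF$ be the set of minimal non-faces of
$\Delta$, that is, of supports of the elements of $G(I)$. Its members have
at least two elements, and none of them contains another. The members with
exactly two elements are the \emph{edges} of a graph $\Gamma$ on $[n]$.
Adjacency and paths refer to $\Gamma$, and the vertices of a path are
distinct. For $E\in\FF$, let $\CC(E)$ be the set of vertices outside $E$
that are adjacent to some vertex of $E$.

\subsection{The local condition}
For edge ideals, the next lemma is essentially
\cite[Lemma~3.2]{MS}.

\begin{lemma}\label{local}
All the ideals $I_i$ are complete intersections if and only if the
following holds.
\begin{itemize}
\item[$(*)$] If distinct $E,E'\in\FF$ meet, then $E\cap E'$ is a single
vertex $j$, and every vertex other than $j$ lies in $\CC(E)\cup\CC(E')$.
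\end{itemize}
\end{lemma}

\begin{proof}
The elements of $G(I_i)$ correspond to the minimal sets among the distinct
sets $E\setminus\{i\}$, $E\in\FF$. An inclusion
$D\setminus\{i\}\subset E\setminus\{i\}$ with $D\neq E$ in $\FF$ forces
$i\in D$ and $i\notin E$. So if $E\cap E'$ contains two vertices $i,j$,
then $E\setminus\{i\}$ and $E'\setminus\{i\}$ are minimal and meet, and
$I_i$ is not a complete intersection. We may therefore assume that
distinct members of $\FF$ share at most one vertex. Then $D$ as above must
be an edge, so $E\setminus\{i\}$ fails to be minimal exactly when
$i\in\CC(E)$. Thus $(*)$ says that, for each $i$, the minimal sets are
pairwise disjoint.
\end{proof}

\subsection{The characterization}
Let $r_i$ be the largest cardinality of a face of $\Delta$ containing $i$.
In this notation, \cite[Theorem~3.16]{GT} reads as follows.

\begin{theorem}\label{main2}
Suppose that $k[\Delta]$ is not a complete intersection. Then it is gCI if
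and only if the following conditions hold.
\begin{enumerate}
\item If $E\in\FF$ and $\sharp E\geq3$, then $\CC(E)\neq\emptyset$, each
vertex in $\CC(E)$ is adjacent to each vertex outside $\CC(E)$, and every
other member of $\FF$ meeting $E$ is an edge.
\item $\Gamma$ is connected.
\item In every path $i_1,\ldots,i_5$, the vertex $i_1$ is adjacent to
$i_3$, $i_4$ or $i_5$.
\item $r_i$ does not depend on $i$.
\end{enumerate}
Also, if $\Delta$ is any cone, then $k[\Delta]$ is gCI if and only if it
is a complete intersection.
\end{theorem}

\begin{proof}
Under $(*)$ the links of the vertices are complete intersections, hence
pure. Every facet containing $i$ then has $r_i$ elements, so $(4)$ is
equivalent to the purity of $\Delta$. Thus it is enough to show that $(*)$
implies $(1)$--$(3)$, and that $(1)$--$(4)$ imply $(*)$.

Assume $(*)$. Let $\sharp E\geq3$, let $E'\neq E$ meet $E$ in $j$, and
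take $i\in E\setminus\{j\}$. Then $i\in\CC(E')$, so $i$ is adjacent to
some $t\in E'\setminus E$. No vertex outside $\CC(E)$ is adjacent to $i$.
Hence $(*)$, applied to $E$ and $\{i,t\}$, shows that all such vertices
are adjacent to $t$. In particular $j$ is, so $E'=\{j,t\}$. Since every
$t\in\CC(E)$ arises in this way, we have $(1)$ except for
$\CC(E)\neq\emptyset$.

As $I$ is not a complete intersection, some two members of $\FF$ meet.
Either both are edges, or the preceding paragraph supplies the edges
$\{i,t\}$ and $\{j,t\}$. So there are two edges that meet, and by $(*)$
every vertex is adjacent to a vertex of one of them. This gives $(2)$, and
hence also $\CC(E)\neq\emptyset$ for $\sharp E\geq3$. Condition $(3)$ is
$(*)$ for $\{i_3,i_4\}$, $\{i_4,i_5\}$ and the vertex $i_1$.

Conversely, assume $(1)$--$(4)$, and let distinct $E,E'\in\FF$ meet. If
one of them has at least three elements, $(*)$ is immediate from $(1)$.
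So let $E=\{p,j\}$ and $E'=\{j,q\}$, and suppose that $(*)$ fails. Then
some $i\notin\{p,j,q\}$ is adjacent to none of $p,j,q$. Delete $i$ and its
neighbors from $\Gamma$, and let $W$ be the component of the remaining
graph that contains $p,j,q$. By $(2)$, some $s\in W$ has a neighbor $t$
outside $W$. For any such pair, $t$ is adjacent to $i$, so by $(3)$ there
is no path $s,s',s''$ in $W$. Hence $W$ is a star with center $s$, and
$s=j$. It follows that $j$ is the only neighbor of $p$, and of $q$, in
$\Gamma$.

If $p$ or $q$ lay in some $D\in\FF$ with $\sharp D\geq3$, then $(1)$ would
give $\CC(D)=\{j\}$ and make $j$ adjacent to $i$. So $E$ and $E'$ are the
only members of $\FF$ containing $p$ or $q$. Consequently, replacing $j$
by $p$ and $q$ in a face containing $j$ produces a larger face. Thus
$r_p>r_j$, contrary to $(4)$.

For the last assertion, if $\Delta$ is a cone with apex $i$ then $I_i=I$,
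so gCI implies that $I$ is a complete intersection. In the other
direction, a complete intersection is pure and satisfies $(*)$ vacuously.
\end{proof}

We close with examples showing where the hypotheses enter.

\begin{example}
\leavevmode
\begin{enumerate}
\item For $J=(X_1X_2,X_1X_3,X_2X_3)$, the first monomial
$(X_1X_2)^{m-2}X_1X_2X_3$ already shows that \eqref{dec} fails.

\item For $J=(X_1X_2,X_2X_3,X_3X_4)$, take $u=X_1X_2$ and $v=X_2X_3$. Then
$P=(X_2,X_4)$, $w=X_2^{m-1}X_1X_3$, and
\[
(A+B):w=(X_2,X_4)+(X_1,X_3)^{m-2}.
\]
For $m\geq3$ this ideal has height $4=c+2$.

\item The square of the Stanley-Reisner ideal of a pentagon is
Cohen-Macaulay \cite{MT}, although the ideal is not a complete
intersection. So the pentagon and the cone over it show that $m=2$ cannot
be allowed in Proposition~\ref{key} or in Theorem~\ref{main1}(4).
\end{enumerate}
\end{example}

\begin{example}
The ideal $I=(X_1X_2,X_2X_3,X_3X_4,X_3X_5)$ satisfies conditions
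$(1)$--$(3)$ of Theorem~\ref{main2}, but $I_1=(X_2,X_3X_4,X_3X_5)$ is not
a complete intersection. (This tree is one of the two obstructions in
\cite{MS}.) So condition $(4)$ is needed to obtain $(*)$, and not only to
obtain purity. In particular, \cite[Proposition~3.10]{GT}, which deduces
the local condition without using purity, requires this extra hypothesis.
As the proof above shows, the theorem itself is unaffected.
\end{example}

\begin{thebibliography}{99}

\bibitem{AV}
R.\ Achilles and W.\ Vogel, \"Uber vollst\"andige Durchschnitte in lokalen
Ringen, Math. Nachr. 89 (1979), 285--298.

\bibitem{BH}
W.\ Bruns and J.\ Herzog, {\em Cohen-Macaulay Rings}, revised edition,
Cambridge University Press, Cambridge, 1998.

\bibitem{CN}
R.\ C.\ Cowsik and M.\ V.\ Nori, On the fibres of blowing up,
J. Indian Math. Soc. (N.S.) 40 (1976), 217--222.

\bibitem{CST}
N.\ T.\ Cuong, P.\ Schenzel and N.\ V.\ Trung, Verallgemeinerte
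Cohen-Macaulay-Moduln, Math. Nachr. 85 (1978), 57--73.

\bibitem{GT}
S.\ Goto and Y.\ Takayama, Stanley-Reisner ideals whose powers have finite
length cohomologies, Proc. Amer. Math. Soc. 135 (2007), 2355--2364.
Statements are cited from the preprint arXiv:math/0601245.

\bibitem{HM}
T.\ H.\ H\`a and N.\ C.\ Minh, Cohen-Macaulay higher conormal and K\"ahler
differential modules of squarefree monomial ideals, arXiv:2609.18071.

\bibitem{Ha}
R.\ Hartshorne, Complete intersections and connectedness,
Amer. J. Math. 84 (1962), 497--508.

\bibitem{LM}
J.\ Lyle and P.\ Mantero, Ordinary and symbolic powers of matroids via
polarization, arXiv:2505.17398.

\bibitem{MS}
C.\ Miller and B.\ Stone, Classifying nearly complete intersection ideals
generated in degree two, arXiv:2101.07901.

\bibitem{MT}
N.\ C.\ Minh and N.\ V.\ Trung, Cohen-Macaulayness of powers of
two-dimensional squarefree monomial ideals, J. Algebra 322 (2009),
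4219--4227.

\bibitem{St}
R.\ P.\ Stanley, {\em Combinatorics and Commutative Algebra}, second
edition, Birkh\"auser, Boston, 1996.

\bibitem{TT}
N.\ Terai and N.\ V.\ Trung, Cohen-Macaulayness of large powers of
Stanley-Reisner ideals, Adv. Math. 229 (2012), 711--730.

\bibitem{TY}
N.\ Terai and K.\ Yoshida, Locally complete intersection Stanley-Reisner
ideals, Illinois J. Math. 53 (2009), 413--429.

\bibitem{Wal}
R.\ Waldi, Vollst\"andige Durchschnitte in Cohen-Macaulay-Ringen,
Arch. Math. (Basel) 31 (1978/79), 439--442.

\end{thebibliography}

\end{document}
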